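# A short self-contained proof of minimax adaptivity for dyadic histogram selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akakpo proved that a penalized least-squares histogram on dyadic intervals estimates the law of independent categorical variables at the minimax rate, with no logarithmic loss, simultaneously over Besov bodies. Her proof combines a long maximal-function argument with an imported model selection theorem and an imported lower bound. We replace all three by short direct arguments: a count based on Parseval's identity, two inductions for an exponential moment, and one explicit affinity computation. The only inequality used beyond convexity and linear algebra is Hoeffding's lemma for a single bounded variable. The proof covers the full parameter range, gives explicit constants, and works for every penalty constant greater than $8\ln 2$.

## 1. The theorem

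Let $n=2^N$ and $r\ge2$. We observe independent variables $Y_1,\dots,Y_n$ with values in $\{1,\dots,r\}$. Let $v_1,\dots,v_r$ be the standard basis of $\mathbb R^r$, and let $X$ be the $r\times n$ matrix with columns $X_i=v_{Y_i}$. We wish to estimate $s=\mathbb EX$, whose column $s_i$ is the law of $Y_i$. We write $|x|$ for the Euclidean norm on $\mathbb R^r$, and $\|t\|^2=\sum_i|t_i|^2$ for an $r\times n$ matrix $t$.

**The estimator.** For $0\le j\le N$, let $\mathcal D_j$ be the partition of $\{1,\dots,n\}$ into $2^j$ intervals of equal length. These intervals are called dyadic. Let $\mathcal M$ be the set of all partitions of $\{1,\dots,n\}$ into dyadic intervals. For $m\in\mathcal M$, let $D_m$ be its number of intervals, and let $P_m$ be the orthogonal projection that averages the columns over each interval of $m$. Given $c_0>0$, define
$$
\tilde s=P_{\hat m}X,\qquad 
\hat m\in\operatorname*{argmin}_{m\in\mathcal M}\big\{\|X-P_mX\|^2+c_0D_m\big\}.
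$$
Ties may be broken in any way.

**Besov bodies.** For a dyadic interval $I$ of length $|I|\ge2$, the Haar function $\phi_I$ equals $|I|^{-1/2}$ on the left half of $I$, $-|I|^{-1/2}$ on the right half, and $0$ elsewhere. Put $\beta_I(t)=\sum_i\phi_I(i)t_i\in\mathbb R^r$, and put $\beta_I(t)=0$ when $|I|=1$.

Let $0<p\le2$, $\alpha>1/p-1/2$ and $R>0$. Set
$$
\gamma=p(\alpha+\tfrac12)-1>0,\qquad H=(nR^2)^{1/(2\alpha+1)},\qquad \Gamma=2+\frac1{1-2^{-\gamma}}.
$$
Since $(\sqrt nR)^p=H^{1+\gamma}$, the Besov body $\mathscr B(\alpha,p,R)$ of [1] is the set of matrices $t$ satisfying
$$
\sum_{j=0}^{N-1}2^{j\gamma}\sum_{I\in\mathcal D_j}|\beta_I(t)|^p\le H^{1+\gamma}.\tag{1}
$$
Let $\mathscr P(\alpha,p,R)$ consist of its elements whose columns are probability vectors. The minimax risk is
$$
\mathcal R(\alpha,p,R)=\inf_{\hat s}\sup_{s\in\mathscr P(\alpha,p,R)}\mathbb E_s\|s-\hat s\|^2 .
$$

**Theorem.** *Let $c_0>K:=8\ln2$, and put $\kappa=(c_0+K)/(c_0-K)$ and $C_0=\kappa^2+2\kappa c_0$. For all $0<p\le2$, $\alpha>1/p-1/2$ and $n^{-1/2}\le R<n^\alpha$,*
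$$
\sup_{s\in\mathscr P(\alpha,p,R)}\mathbb E_s\|s-\tilde s\|^2
\;\le\;C_0(1+\Gamma)H\;\le\;16\,C_0(1+\Gamma)\,\mathcal R(\alpha,p,R).
$$

This is the main result of [1] (Theorem 2 there), with explicit constants. As in [1], they depend on neither $n$, $r$ nor $R$. The condition on $R$ says exactly that $1\le H<n$.

## 2. Previous work and what is new

The proof in [1] has three parts.

1. **Approximation.** Following DeVore and Yu [8], it analyses an adaptive bisection algorithm through sharp maximal functions. The analysis uses decreasing rearrangements, Lorentz norms, two Hardy inequalities and the Hardy–Littlewood maximal inequality. It treats $p\le1$ and $p>1$ separately.
2. **Risk bound.** It counts partitions by Catalan numbers and invokes the general model selection theorem of Durot, Lebarbier and Tocquet [10, Theorem 1].
3. **Lower bound.** It invokes [10, Theorem 3].

For functions of a continuous variable, other routes to the first part are known. Cohen, Dahmen, Daubechies and DeVore [7] treat wavelet trees, and Akakpo [2] treats anisotropic piecewise polynomials. The simplest route I know counts the bisected cells level by level. It goes back to Birman and Solomyak [6]; see Binev, Dahmen, DeVore and Petrushev [4], and Gantumur [11, Section 2.2]. That argument takes as input a local error estimate in terms of a subadditive Besov seminorm. These approximation results do not replace the two statistical parts. Recent oracle inequalities for general decision trees [14] carry a factor $\log n$, so they do not give the theorem.

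**What is new** is a proof of the whole theorem that imports none of the three parts.

| Part | In [1] | Here |
|---|---|---|
| Approximation | Four propositions, a lemma and an appendix | Parseval's identity and two geometric series (Lemma 1) |
| Risk bound | A general model selection theorem, with weights from an enumeration of trees | One induction along an interval and one up the tree (Lemmas 2–4) |
| Lower bound | Cited | One explicit affinity (Lemma 5) |

The main simplification on the statistical side is that the noise, maximized over all partitions, obeys a recursion on the dyadic tree. A single exponential moment passes through this recursion. No concentration theorem, enumeration of models or integration of tails is needed.

The admissible range of penalties also grows. With a constant weight $L$, [10, Theorem 1] requires $c_0>(1+2\sqrt{2L})^2$. Its remainder is proportional to $\sum_m e^{-LD_m}$, which stays bounded in $n$ only if $L\ge\ln4$. That route therefore needs $c_0>18.7$, whereas $8\ln2<5.55$.

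Several ideas below are classical. The level count is the one just credited. The link between dyadic partitions and Haar coefficients was exploited by Donoho [9]. Lemma 4 starts from the usual comparison for penalized least squares, as in Birgé and Massart [5]. Lemma 5 uses Assouad's hypercube method [3]. Dimension-free bounds of the same kind as Lemma 2 also follow from Pinelis's martingale inequalities [13], which we do not need.

We use **Hoeffding's lemma** [12]: if a centred real variable $U$ takes values in an interval of length $\ell$, then $\mathbb Ee^U\le e^{\ell^2/8}$. Indeed, $\lambda\mapsto\ln\mathbb Ee^{\lambda U}$ and its derivative vanish at $0$. Its second derivative is the variance of a law on that interval, so it is at most $\ell^2/4$.

## 3. Approximation

**Lemma 1.** *If $t$ satisfies (1) for some $H>0$, there is $m\in\mathcal M$ with*
$$
\|t-P_mt\|^2\le D_m<1+\Gamma H .
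$$

*Proof.* For a dyadic interval $I$, let $\bar t_I$ be the mean of the columns indexed by $I$, and let $\mathcal E(I)=(\sum_{i\in I}|t_i-\bar t_I|^2)^{1/2}$. Starting from $\{1,\dots,n\}$, bisect an interval whenever $\mathcal E(I)>1$. The process stops, since $\mathcal E$ vanishes on singletons. The final partition $m$ satisfies $\|t-P_mt\|^2=\sum_{I\in m}\mathcal E(I)^2\le D_m$.

The Haar functions supported in $I$ form an orthonormal basis of the mean-zero functions on $I$. By Parseval's identity and $p/2\le1$,
$$
\mathcal E(I)^p=\Big(\sum_{J\subseteq I}|\beta_J(t)|^2\Big)^{p/2}\le\sum_{J\subseteq I}|\beta_J(t)|^p ,
$$
where $J$ runs over dyadic intervals. So the number of bisected intervals in $\mathcal D_j$ is at most
$$
\sum_{I\in\mathcal D_j}\mathcal E(I)^p
\le\sum_{k\ge j}\sum_{J\in\mathcal D_k}|\beta_J(t)|^p
\le 2^{-j\gamma}H^{1+\gamma}.\tag{2}
$$
It is also at most $2^j$. Each bisection adds one interval, so
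$$
D_m-1\le\sum_{j\ge0:\,2^j\le H}2^j+H\sum_{j\ge0:\,2^j>H}(H/2^j)^\gamma
<2H+\frac H{1-2^{-\gamma}}.\qquad\square
$$

## 4. The risk bound

In this section $s$ is any matrix whose columns are probability vectors. Let $\xi=X-s$. For an interval $I$, put
$$
Z_I=\frac1{|I|}\Big|\sum_{i\in I}\xi_i\Big|^2,
\qquad\text{so that}\qquad \|P_m\xi\|^2=\sum_{I\in m}Z_I .
$$

**Lemma 2.** *For every interval $I$, $\ \mathbb Ee^{Z_I/2}\le4$.*

*Proof.* Since $\langle X_i,s_i\rangle\ge0$, we have $|\xi_i|^2\le|X_i|^2+|s_i|^2\le2$. Fix $x\in\mathbb R^r$. The variable $\langle x,X_i\rangle$ is a coordinate of $x$, and two coordinates differ by at most $\sqrt2|x|$. For $a>1$, expand the square and apply Hoeffding's lemma to $2\langle x,\xi_i\rangle/a$:
$$
\mathbb E\exp\frac{|x+\xi_i|^2}a
\le\exp\Big(\frac2a+\frac{|x|^2}a+\frac{|x|^2}{a^2}\Big)
\le e^{2/a}\exp\frac{|x|^2}{a-1}.\tag{3}
$$
Let $k=|I|$, and let $S_i$ be the sum of the first $i$ noise columns in $I$. Put $f_i=\mathbb E\exp(|S_i|^2/(k+i))$, so that $f_0=1$. Conditioning on $S_{i-1}$ and using (3) with $a=k+i$ gives $f_i\le e^{2/(k+i)}f_{i-1}$. Hence
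$$
\mathbb Ee^{Z_I/2}=f_k\le\exp\Big(\sum_{i=1}^k\frac2{k+i}\Big)\le e^{2\ln2}=4.\qquad\square
$$

**Lemma 3.** *The variable $G=\max_{m\in\mathcal M}\{\|P_m\xi\|^2-KD_m\}$ satisfies $\mathbb EG\le0$.*

*Proof.* For a dyadic interval $I$, let $G_I$ be the maximum of $\sum_{J\in m}(Z_J-K)$ over the partitions $m$ of $I$ into dyadic intervals. We show by induction on $|I|$ that $\mathbb Ee^{G_I/2}\le1/2$.

Since $e^{-K/2}=1/16$, Lemma 2 gives $\mathbb Ee^{(Z_I-K)/2}\le1/4$. This settles singletons. If $I$ has halves $I'$ and $I''$, then
$$
G_I=\max\{Z_I-K,\ G_{I'}+G_{I''}\},
$$
and $G_{I'}$, $G_{I''}$ are independent. Therefore
$$
\mathbb Ee^{G_I/2}\le\mathbb Ee^{(Z_I-K)/2}+\mathbb Ee^{G_{I'}/2}\,\mathbb Ee^{G_{I''}/2}
\le\tfrac14+\tfrac12\cdot\tfrac12=\tfrac12 .
$$
Take $I=\{1,\dots,n\}$ and apply Jensen's inequality. $\square$

**Lemma 4.** *If $c_0>K$, then for every $m\in\mathcal M$,*
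$$
\mathbb E\|s-\tilde s\|^2\le\kappa^2\|s-P_ms\|^2+2\kappa c_0D_m .
$$

*Proof.* Write $c_0=(1+2\eta)K$, so that $\eta>0$ and $\kappa=1+1/\eta$. Put $A=\|s-\tilde s\|$ and $B=\|s-P_ms\|$. By the definition of $\hat m$, and because $\|X-P_mX\|\le\|X-P_ms\|$,
$$
\|X-\tilde s\|^2+c_0D_{\hat m}\le\|X-P_ms\|^2+c_0D_m .
$$
Substituting $X=s+\xi$ gives
$$
A^2\le B^2+c_0(D_m-D_{\hat m})+2\langle\xi,\tilde s-P_ms\rangle.\tag{4}
$$

Let $m'$ be the common refinement of $m$ and $\hat m$, and put $W=\|P_{m'}\xi\|$. Two dyadic intervals are nested or disjoint, so every interval of $m'$ belongs to $m$ or to $\hat m$. Thus $m'\in\mathcal M$ and
$$
W^2\le G+K(D_m+D_{\hat m}).\tag{5}
$$
The matrix $\tilde s-P_ms$ lies in the range of $P_{m'}$ and has norm at most $A+B$. Hence
$$
2\langle\xi,\tilde s-P_ms\rangle\le2WA+2WB
\le\frac{A^2}{1+\eta}+\frac{B^2}\eta+(1+2\eta)W^2 .
$$
Insert this and (5) into (4). The terms in $D_{\hat m}$ cancel, leaving
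$$
A^2/\kappa\le\kappa B^2+2c_0D_m+(1+2\eta)G .
$$
Take expectations and use Lemma 3. $\square$

## 5. The lower bound

**Lemma 5.** *If $1\le H<n$, then $\mathcal R(\alpha,p,R)\ge H/16$.*

*Proof.* Choose $j$ with $2^j\le H<2^{j+1}$. Then $0\le j<N$, so the intervals of $\mathcal D_j$ have length $k=n2^{-j}\ge2$. Put $u=(v_1-v_2)/2$, so that $|u|^2=1/2$. For $\sigma\in\{-1,1\}^{\mathcal D_j}$, define
$$
s_i^\sigma=\frac{v_1+v_2}2+\sum_{I\in\mathcal D_j}\sigma_I\phi_I(i)\,u .
$$
Each column is a probability vector, with nonzero entries $(1\pm k^{-1/2})/2$. The only nonzero Haar coefficients are $\beta_I(s^\sigma)=\sigma_Iu$ for $I\in\mathcal D_j$. The left side of (1) is therefore $2^{j(1+\gamma)}|u|^p\le H^{1+\gamma}$, and $s^\sigma\in\mathscr P(\alpha,p,R)$.

Let $Q_\sigma$ be the law of $(Y_1,\dots,Y_n)$ under $s^\sigma$. Suppose that $\sigma$ and $\sigma'$ differ only at $I$. The two product laws agree outside $I$, and at each of the $k$ sites of $I$ the two probabilities are exchanged. Their affinity is thus
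$$
\rho:=\sum_y\sqrt{Q_\sigma(y)Q_{\sigma'}(y)}=(1-1/k)^{k/2}\ge\tfrac12 ,
$$
by Bernoulli's inequality.

For any estimator $\hat s$, put $b_I=\beta_I(\hat s)$ and $a_I(\sigma)=\mathbb E_{s^\sigma}|b_I-\sigma_Iu|^2$. Since $|\sigma_Iu-\sigma'_Iu|=\sqrt2$, the triangle and Cauchy–Schwarz inequalities give
$$
\begin{aligned}
\sqrt2\,\rho
&\le\sum_y\sqrt{Q_\sigma(y)Q_{\sigma'}(y)}\,\big(|b_I(y)-\sigma_Iu|+|b_I(y)-\sigma'_Iu|\big)\\
&\le\sqrt{a_I(\sigma)}+\sqrt{a_I(\sigma')}
\le\sqrt{2\big(a_I(\sigma)+a_I(\sigma')\big)} .
\end{aligned}
$$
So $a_I(\sigma)+a_I(\sigma')\ge1/4$, and the average of $a_I(\sigma)$ over all $\sigma$ is at least $1/8$. By Bessel's inequality,
$$
\mathbb E_{s^\sigma}\|\hat s-s^\sigma\|^2\ge\sum_{I\in\mathcal D_j}a_I(\sigma).
$$
Averaging over $\sigma$ shows that the risk at some $s^\sigma$ is at least $2^j/8\ge H/16$. $\square$

## 6. Proof of the theorem

Let $s\in\mathscr P(\alpha,p,R)$. Apply Lemma 4 to the partition that Lemma 1 gives for $t=s$. Since $H\ge1$,
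$$
\mathbb E_s\|s-\tilde s\|^2\le C_0D_m\le C_0(1+\Gamma H)\le C_0(1+\Gamma)H .
$$
Lemma 5 gives $H\le16\,\mathcal R(\alpha,p,R)$. $\blacksquare$

## 7. The approximation theorems of [1]

The proof above did not need an approximation bound for each prescribed dimension. That bound follows from Lemma 1 by scaling.

**Corollary.** *Let $0<p\le2$, $\alpha>1/p-1/2$ and $R>0$. For every $t\in\mathscr B(\alpha,p,R)$ and $D\in\{1,\dots,n\}$,*
$$
\min_{m\in\mathcal M:\ D_m=D}\|t-P_mt\|^2\le\Gamma^{2\alpha+1}\,nR^2D^{-2\alpha}.
$$

*Proof.* Let $\tau=(\Gamma H/D)^{\alpha+1/2}$. Then $t/\tau$ satisfies (1) with $D/\Gamma$ in place of $H$. Lemma 1 gives a partition $m$ with $D_m<1+D$, hence $D_m\le D$, and
$$
\|t-P_mt\|^2\le D_m\tau^2\le\Gamma^{2\alpha+1}nR^2D^{-2\alpha}.
$$
Further bisections bring the number of intervals to exactly $D$ without increasing the error. $\square$

This contains Theorem 1 of [1]. Before the last bisections, $m$ is the output of the DeVore–Yu algorithm for $t$ with threshold $\tau$, so the bound on $D_m\tau^2$ also proves Theorem 4 of [1].
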